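\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\I}{\mathcal I}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\md}{\mathsf d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Non-Semisimple Quantum Invariants are $q$-Holonomic,\\ but Need Not Obey the Colored Jones Recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the invariants built from unrolled quantum groups at roots of unity form a $q$-holonomic family for every simple Lie algebra and every link in a closed oriented three-manifold. This extends a theorem of Brown, Dimofte, Garoufalidis and Geer on $\slt$ and links in $S^3$. We then compare recursion ideals. For an algebraically connected link in $S^3$, and for every simple Lie algebra, the recursions of the colored Jones function are exactly those shared by the Weyl translates of the Akutsu--Deguchi--Ohtsuki (ADO) invariants. For general links this is false, already for $\slt$: we give a three-component link with a colored Jones recursion that its ADO invariants violate at all but finitely many roots of unity.
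\end{abstract}

\tableofcontents

\section{Introduction}

Unrolled quantum groups at roots of unity give link invariants that depend on continuous colors. For $\slt$ these are the invariants of Akutsu, Deguchi and Ohtsuki \cite{ADO}. Modified dimensions \cite{GPT,GP} produce analogues for each simple Lie algebra $\g$, which we also call ADO invariants. Costantino, Geer and Patureau-Mirand (CGP) extended them to links in closed three-manifolds \cite{CGP}. Each root of unity gives its own invariant, and the definitions do not relate different roots.

Recursions do relate them. Garoufalidis and L\^e proved that the colored Jones function is $q$-holonomic \cite{GL}. Brown, Dimofte, Garoufalidis and Geer proved that the $\slt$ ADO invariants of a link in $S^3$ satisfy a $q$-holonomic system that does not depend on the root of unity \cite[Thm.~4.3]{BDGG}. For a knot, they showed that every such recursion holds for the colored Jones function \cite[Thm.~4.4]{BDGG}, and Willetts showed the converse \cite{Wil}. Thus the two invariants of a knot obey the same recursions, as predicted in \cite{GHNPPS}.

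This leaves two questions. Does holonomicity hold for all $\g$ and in all closed three-manifolds? Do the ADO invariants of a \emph{link} obey the colored Jones recursions? We answer the first positively. The answer to the second is positive for algebraically connected links, and negative in general.

The closest later results known to us concern generic $q$. Brown and Geer proved holonomicity for $\mathfrak{sl}(2|1)$ \cite{BG}. Jordan and Romaidis proved holonomicity of $SL_2$ skein modules \cite{JR}, and Belletti used skein theory to prove it for the $\slt$ Reshetikhin--Turaev invariants of links in closed three-manifolds \cite{Bel}. Skein theory should give another route to the $\slt$ case of Theorem~\ref{thm:CGP}. We do not use it.

\subsection{Holonomic families in higher rank and in three-manifolds}

We index roots of unity $\xi_r$ by \emph{levels} $r$. For $\slt$, a level is any $r\geq2$ and $\xi_r=e^{\pi i/r}$. In higher rank, a level is an odd $r\geq3$, prime to $3$ for $G_2$, and $\xi_r=e^{2\pi i/r}$. ``Almost all'' means all but finitely many.

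Let $L$ be a framed, oriented link with $n\ge1$ components. Its ADO invariant $N^r_L$ is a function of $n$ weights $\lambda_1,\dots,\lambda_n$. A $q$-Weyl algebra $\E_n$ in $n\operatorname{rk}\g$ pairs of variables acts on such functions, and following \cite{BDGG} we set
\[
\I[N_L]=\{A\in\E_n\;:\;A|_{q=\xi_r}\,N^r_L=0\text{ for almost all levels }r\}.
\]

\medskip\noindent\textbf{Theorem \ref{thm:ADO}} \emph{For every simple Lie algebra and every link $L\subset S^3$, the module $\E_n/\I[N_L]$ is $q$-holonomic.}\medskip

The CGP invariant of a link in a three-manifold $M$ also depends on a cohomology class $\omega$, which fixes the colors modulo the root lattice. We therefore shift colors by roots.

\medskip\noindent\textbf{Theorem \ref{thm:CGP}} \emph{For every simple Lie algebra and every link $L$ in a closed, connected, oriented three-manifold $M$, the CGP invariants of $(M,L)$ form a $q$-holonomic family. The recursions depend neither on $r$ nor on $\omega$.}\medskip

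As in \cite{BDGG}, we lift the invariant to a truncated state sum at generic $q$ and then eliminate the truncation. The holonomicity of $R$-matrices on Verma modules goes back to \cite{GL} for $\g\neq G_2$. Section~\ref{sec:state} gives a short argument valid in all types.

\subsection{The recursion ideals of a link}

Let $J_L$ be the $\g$-colored Jones function of $L\subset S^3$, and let $W$ be the Weyl group. We write $\hat N_L$ for the normalization \eqref{eq:hat} of $N_L$, which only absorbs the sign appearing in \cite[Thm.~4.4]{BDGG}. Following Rozansky \cite{Roz}, we call $L$ \emph{algebraically connected} if one gets a connected graph by joining the components that have nonzero linking number.

\medskip\noindent\textbf{Theorem \ref{thm:Jones}} \emph{Let $\g$ be any simple Lie algebra.}
\begin{itemize}
\item[(a)] \emph{If the Alexander polynomial of $L$ is nonzero, then each $A\in\I[\hat N_L]$ annihilates $\hat N^r_L$ at every level where its coefficients are defined.}
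\item[(b)] \emph{If $L$ is algebraically connected, then $\Ann(J_L)=\bigcap_{w\in W^n}\I[\hat N_L\circ w]$. For a knot, $\Ann(J_L)=\I[\hat N_L]$.}
\end{itemize}

The main tool is a congruence between the levels $r$ and $rp$. It is modeled on the factorization at roots of unity that Willetts and Martel--Willetts found for $\slt$ and knots \cite{Wil,MW}; see also \cite{Wil2}. The use of a sum over Weyl translates, one component at a time, comes from \cite{Roz}.

The inclusion $\supseteq$ in (b) fails for split links, whose ADO invariants vanish. One might still expect the inclusion $\subseteq$, the analogue of Willetts' theorem, to hold for all links. It does not.

\medskip\noindent\textbf{Theorem \ref{thm:counter}} \emph{Let $\g=\slt$, and let $L$ be the closure of the braid $\sigma_1^{-4}\sigma_2^{2}\sigma_1^{4}\sigma_2^{-2}$. There is an operator $A$ with $AJ_L=0$ and $A\hat N_L^r\neq0$ for almost all $r$.}\medskip

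The proof shows that $A$ exists without expanding it. We leave open whether $\supseteq$ holds for all links with nonzero Alexander polynomial.

\subsection{Example: the Hopf link}

For $\slt$ and the Hopf link with colors $a,b$, we have $J=(q^{ab}-q^{-ab})/(q-q^{-1})$, while $\hat N^r$ is $\xi_r^{ab}$ up to a periodic factor. The ADO invariant sees only one of the two exponentials. This is why Weyl translates appear in Theorem~\ref{thm:Jones}.

It also suggests the mechanism of Theorem~\ref{thm:counter}. If the same two components twist around each other in opposite senses at two places, the colored Jones function contains the products $q^{ab}\cdot q^{-ab}$ and $q^{-ab}\cdot q^{ab}$, or powers of them. Their difference is zero. In the ADO invariant only the first product is present, so the difference is not zero. The work lies in isolating this difference by a recursion operator.

\section{Background}

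\subsection{Quantum groups and their representations}

Let $Q\subseteq P\subset\h^*$ be the root and weight lattices of $\g$, and $\rho$ the Weyl vector. Short roots have $(\beta,\beta)=2$, and $\beta$ always runs over the positive roots. Fix $D\geq1$ with $(P,P)\subseteq\frac1D\Z$, and put
\[
v=q^{1/D},\quad \Bbbk=\C(v),\quad q_\beta=q^{(\beta,\beta)/2},\quad \{t\}=q^t-q^{-t},\quad \delta(\lambda)=\prod_\beta\{(\lambda,\beta)\}.
\]
Let $U_q$ be the quantum group over $\Bbbk$, with generators $E_i,F_i,K_i^{\pm1}$. We use the braid automorphisms $T_i$, the root vectors $E_\beta,F_\beta$ and the ordered PBW monomials $E^{\mathbf n},F^{\mathbf n}$ of \cite[Ch.~8]{Jan}. With the coproduct of \cite{BDGG}, the $R$-matrix is an ordered product
\begin{equation}\label{eq:R}
R=q^{H\otimes H}\prod_\beta\ \sum_{k\geq0}\frac{q_\beta^{k(k-1)/2}(q_\beta-q_\beta^{-1})^k}{[k]_\beta!}\,E_\beta^k\otimes F_\beta^k .
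\end{equation}
Here $q^{H\otimes H}$ acts by $q^{(\mu,\mu')}$ in weights $\mu,\mu'$. Each series is inverted by replacing $q_\beta$ with $q_\beta^{-1}$ in its coefficients.

Let $M_\lambda$ be the Verma module generated by a vector $m_\lambda$ of weight $\lambda-\rho$. It has the basis $F^{\mathbf n}m_\lambda$. For strictly dominant $\lambda\in P$, let $S_\lambda$ be its finite-dimensional quotient, with Lusztig's integral form. The colored Jones function $J_L:P^n\to\Bbbk$ is the Reshetikhin--Turaev invariant with colors $S_{\lambda_i}$, extended to be $W$-anti-invariant in each $\lambda_i$. The unknot has value $\delta(\lambda)/\delta(\rho)$.

For a level $r$ we write $\xi=\xi_r$, and $\xi^t$ means $e^{\pi it/r}$ for $\slt$ and $e^{2\pi it/r}$ otherwise. Setting $q=\xi$ means setting $v=\xi^{1/D}$. In all cases
\begin{equation}\label{eq:level}
\xi^{2r}=1,\qquad \xi^{r(Q,Q)}=1,\qquad \xi^{(\beta,\beta)}\text{ has order }r.
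\end{equation}
The De Concini--Kac specialization $U_\xi$ has a PBW basis, and $E_\beta^r,F_\beta^r$ are central in it \cite{DK}. Let $V_\lambda$ be the quotient of the $U_\xi$-module $M_\lambda$ by the images of all $F_\beta^r$. It has the basis $F^{\mathbf n}m_\lambda$ with all $n_\beta<r$. It is simple when $\lambda$ is \emph{generic}, meaning that $\xi^{2r(\lambda,\beta)}\neq1$ for all $\beta$.

The finite-dimensional $\h^*$-graded $U_\xi$-modules on which $K_\beta$ acts by $\xi^{(\beta,\mu)}$ in degree $\mu$, and on which $E_\beta^r=F_\beta^r=0$, form a ribbon category \cite{GPT,GP,DGP}. It contains the $V_\lambda$ and the specializations of the $S_\lambda$. The braiding is \eqref{eq:R} truncated at $k<r$, and the pivot is $K_{2\rho}^{1-r}$. The modified dimension of $V_\lambda$ is $\md(\lambda)=\delta(\lambda)/\delta(r\lambda)$, up to a constant. Color $L$ by the $V_{\lambda_i}$ and cut open the first component. The resulting tangle acts by a scalar, and $N_L^r(\lambda)$ is this scalar times $\md(\lambda_1)$.

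\subsection{$q$-holonomic modules, functions and families}\label{sec:hol}

Let $\lambda_{ia}$ be the coordinates of $\lambda_i$ in the basis of fundamental weights. Let $x_{ia}$ be multiplication by $v^{\lambda_{ia}}$, and $y_{ia}$ the shift $\lambda_{ia}\mapsto\lambda_{ia}+1$. These operators and their inverses generate the $q$-Weyl algebra $\E_n$ over $\Bbbk$, in $\bar n=n\operatorname{rk}\g$ pairs of variables. Using the basis of simple roots instead gives an algebra $\E_n^Q$.

In a $q$-Weyl algebra in $N$ pairs of variables, let $\mathcal F_t$ be the span of the words of length at most $t$ in the generators and their inverses. An element $f$ of a module, and the module it generates, are \emph{$q$-holonomic} if $\dim_\Bbbk\mathcal F_tf=O(t^N)$. This is equivalent to the homological definition. We use the following facts from \cite{Sab,GLs}.
\begin{itemize}
\item[(H1)] Submodules and quotients of $q$-holonomic modules are $q$-holonomic. If $\mathcal N$ is $q$-holonomic and $y$ is one of the shifts, then $\mathcal N/(y-1)\mathcal N$ is $q$-holonomic in the remaining pairs of variables.
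\item[(H2)] The $q$-holonomic functions $\Z^N\to\Bbbk$ are closed under sums, products and affine substitutions. They are closed under summation over some variables, if the sum is finite for each value of the others. They include $c^a$ for $c\in\Bbbk^*$, $v^{ab}$, indicator functions of half-spaces, and $q$-factorials and their inverses extended by zero.
\end{itemize}

A \emph{family} is a sequence $f=(f^r)$ of functions indexed by the levels. We identify two families if they agree for almost all $r$. Then $\E_n$ acts on families by setting $q=\xi_r$, and $\I[f]$ is the annihilator of $f$. Each of $\E_n,\E_n^Q$ is a finite module over the span of their common monomials. So for families of functions on $(\h^*)^n$, holonomicity for the two algebras is equivalent. For $\slt$, the colors of \cite{BDGG} are $\lambda_i-1$, and their algebra is the subalgebra generated by $q^{\pm\lambda_i},y_i^{\pm1}$ over $\C(q)$. The growth bound passes to it.

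\begin{lemma}\label{lem:poly}
Let $A\in\E_n$. If $AJ_L$ vanishes when all $\lambda_i$ are sufficiently dominant, then $AJ_L=0$.
\end{lemma}
\begin{proof}
Put $q=e^\hbar$. Then $J_L$ is the trace on $\bigotimes S_{\lambda_i}$ of a fixed element of $U(\g)^{\otimes n}[[\hbar]]$. The trace on $S_\lambda$ of an element of $U(\g)$ is an anti-invariant polynomial in $\lambda$. Hence each coefficient of $AJ_L$, as a series in $\hbar$, is a polynomial on all of $P^n$.
\end{proof}

\subsection{Truncated state sums}

Present $L$ as the blackboard-framed closure of a braid on $m$ strands, with the first strand on the first component. Let $(C_{ij})$ be the linking matrix. Fix $1\leq j\leq n$. Color the components $i\leq j$ by $M_{\lambda_i}$ and the others by $S_{\lambda_i}$. For $\ell\geq1$, let $\Pi_\ell$ be the coordinate projection of $M_\lambda$ onto the span of the $F^{\mathbf n}m_\lambda$ with all $n_\beta<\ell$. Compress each braiding by $\Pi_\ell$ in all Verma factors, and let $\mathsf b_\ell$ be the product of the compressed braidings. Put
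\begin{equation}\label{eq:G}
G_{\ell,j}=\delta(\lambda_1)\,\tr\big((\Pi_1\otimes K_{2\rho}^{\otimes(m-1)})\,\mathsf b_\ell\big),
\end{equation}
and extend this anti-invariantly to $\lambda_{j+1},\dots,\lambda_n\in P$.

Let $\mathbb A$ be $\Z[v^{\pm1}]$ with $\{i\}$ inverted for $1\leq i\leq\max(\beta,\beta)/2$. This ring can be specialized at every level. For fixed $\lambda_{j+1},\dots,\lambda_n$,
\begin{equation}\label{eq:integral}
G_{\ell,j}\in\Gamma_j\cdot\mathbb A[x_1^{\pm1},\dots,x_j^{\pm1}],\qquad \Gamma_j=q^{\sum_{i,i'\leq j}C_{ii'}(\lambda_i,\lambda_{i'})},
\end{equation}
where $x_i$ stands for all the $x_{ia}$. Indeed, rescaling the basis to divided powers does not change \eqref{eq:G}. In that basis the operators $F_\beta^k/[k]_\beta!$ and $E_i$ have entries in $\mathbb A[x^{\pm1}]$ \cite{Lus}. So do the $E_\beta$, because the $T_i$ preserve the $\mathbb A$-algebra generated by $E_i,F_i,K_i^{\pm1}$.

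Write $Z_j^r=G_{r,j}|_{q=\xi_r}$ and $Z^r=Z^r_n$. Thus $Z_j^r/\delta(\lambda_1)$ is the scalar of the open tangle with colors $V_{\lambda_1},\dots,V_{\lambda_j},S_{\lambda_{j+1}},\dots,S_{\lambda_n}$, except that strands are closed with $K_{2\rho}$ in place of the pivot. By \eqref{eq:level}, the missing factor $K_{2\rho}^{-r}$ acts by a scalar that depends only on the weights modulo $Q$. If $\lambda_{(k)}$ is the color of the $k$-th strand, then
\begin{equation}\label{eq:NZ}
N_L^r=\mathrm{const}\cdot\delta(r\lambda_1)^{-1}\prod_{k=2}^m\xi^{-r(2\rho,\lambda_{(k)})}\cdot Z^r .
\end{equation}
The prefactor is always $Q^n$-periodic, and in higher rank it is $P^n$-periodic. For $\slt$, the shift $y_i$ multiplies it by $(-1)^{m_i}=(-1)^{C_{ii}+1}$, where $m_i$ counts the strands of component $i$. We define
\begin{equation}\label{eq:hat}
\hat N^r_L=\prod_ie^{\pi\sqrt{-1}(C_{ii}+1)\lambda_i}\,N_L^r\ \text{ for }\slt,\qquad \hat N^r_L=N^r_L\ \text{ otherwise.}
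\end{equation}
Then $\hat N_L^r$ and $Z^r$ differ by a nonzero $P^n$-periodic factor, so the same operators annihilate them.

\section{The truncated state sums are $q$-holonomic}\label{sec:state}

Call a collection of Laurent polynomials $\sum_{\mathbf e}g(\mathbf a,\mathbf e)x^{\mathbf e}$, indexed by $\mathbf a\in\Z^N$, \emph{holonomic} if the function $g$ is $q$-holonomic. By (H2), such collections are closed under products and under pointwise finite summation.

Call a map $u:\Z^N\to U_q$ \emph{tame} if
\[
u(\mathbf a)=\sum_{\mathbf b}c(\mathbf a,\mathbf b)\,X_1^{b_1}\cdots X_k^{b_k},
\]
where $X_1,\dots,X_k$ is a fixed sequence of generators $E_i,F_i,K_i$ and $c$ is $q$-holonomic. We require that the sum be finite for each $\mathbf a$, and that $E_i,F_i$ occur only with nonnegative exponents. By (H2), tame maps are closed under products, and under pointwise finite linear combinations with $q$-holonomic coefficients.

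\begin{lemma}\label{lem:tame}
The maps $\mathbf n\mapsto E^{\mathbf n}$ and $\mathbf n\mapsto F^{\mathbf n}$, extended by zero, are tame. If $u$ is tame, the coefficient of $F^{\mathbf n}m_\lambda$ in $u(\mathbf a)m_\lambda$ is holonomic in $(\mathbf a,\mathbf n)$.
\end{lemma}
\begin{proof}
For $i\neq j$ we have, in divided powers \cite[37.1.3]{Lus},
\[
T_i(E_j^{(b)})=\sum_{e+e'=-a_{ij}b}(-1)^eq_i^{-e}E_i^{(e')}E_j^{(b)}E_i^{(e)},
\]
where $(a_{ij})$ is the Cartan matrix, and there is a similar formula for $F_j$. The images of $E_i^b,F_i^b,K_j^b$ are monomials, up to a sign and a power of $q$ with quadratic exponent. So $T_i$ preserves tame maps, which proves the first claim.

Next, a tame map can be rewritten with all $F$'s on the left and all $E$'s on the right. Powers of $K_i$ move at the cost of a quadratic power of $q$, and $E_i$ commutes with $F_j$ for $i\neq j$. For $i=j$ use
\[
E_i^{(a)}F_i^{(b)}=\sum_{t}F_i^{(b-t)}\prod_{e=1}^t\frac{K_iq_i^{2t-a-b+1-e}-K_i^{-1}q_i^{a+b-2t-1+e}}{q_i^e-q_i^{-e}}\;E_i^{(a-t)}
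\]
and expand the product by the $q$-binomial theorem. Each step removes one inversion from the fixed sequence of $E$'s and $F$'s, so the process ends. It follows that
\[
u(\mathbf a)m_\lambda=\sum_{\mathbf e}x^{\mathbf e}\,u^-(\mathbf a,\mathbf e)\,m_\lambda
\]
for a tame map $u^-$ involving only $F$'s. In particular the coefficient $\langle u\rangle$ of $m_\lambda$ is holonomic.

Let $f\in U_q^-$, and let $e\in U_q^+$ have weight $\nu$. Their Drinfeld pairing $(f,e)$ is the coefficient of $q^{-(\nu,\lambda-\rho)}$ in $\langle ef\rangle$. This follows by induction on $\nu$ from the formulas \cite[6.15, 6.17]{Jan}
\[
[E_i,f]=\frac{K_ir_i(f)-r_i'(f)K_i^{-1}}{q_i-q_i^{-1}},\qquad (f,eE_i)=-\frac{(r_i'(f),e)}{q_i-q_i^{-1}}.
\]
Since $E^{\mathbf n}u^-(\mathbf a,\mathbf e)$ is tame, the function $(u^-(\mathbf a,\mathbf e),E^{\mathbf n})$ is $q$-holonomic. The PBW bases are orthogonal, and $(F^{\mathbf n},E^{\mathbf n})$ is a product of $q$-factorials and linear and quadratic exponentials \cite[8.29--8.30]{Jan}. Dividing by it gives the required coefficient.
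\end{proof}

\begin{prop}\label{prop:G}
The Laurent polynomials $G_{\ell,n}/\Gamma_n$, extended by zero to $\ell\leq0$, are holonomic in $\ell$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:tame} to $E_\beta^kF^{\mathbf n'}$ and $F_\beta^kF^{\mathbf n'}$. With \eqref{eq:R}, it shows that the matrix entries of $q^{\mp(\lambda,\lambda')}R^{\pm1}$ on $M_\lambda\otimes M_{\lambda'}$ are holonomic in all their indices. The sums involved are finite for weight reasons. The entries of $K_{2\rho}$ and $\Pi_\ell$ are also holonomic. The trace \eqref{eq:G} is a finite sum of products of these entries.
\end{proof}

\section{Specializing to roots of unity}

\subsection{Links in the three-sphere}

A dimension count takes the place of the Hamiltonian reduction of \cite{BDGG}.

\begin{theorem}\label{thm:ADO}
For every $\g$ and every link $L\subset S^3$, the families $Z$, $\hat N_L$ and $N_L$ are $q$-holonomic.
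\end{theorem}
\begin{proof}
Let $G$ be the sequence $(G_{\ell,n})_{\ell\geq1}$. Let $\epsilon$ act on such sequences as multiplication by $q^{2\ell}-1$. It is injective and commutes with $\E_n$.

On coefficients of Laurent polynomials, $x_{ia}$ acts as a shift and $y_{ia}$ as multiplication by $v^{e_{ia}}$. Conjugation by $\Gamma_n$ multiplies each $y_{ia}$ by a monomial in $v$ and $x$. So by Proposition~\ref{prop:G}, the sequences $\epsilon^kAG$ with $0\leq k\leq t$ and $A\in\mathcal F_t$ span a space of dimension $O(t^{\bar n+1})$.

The map $(H_\ell)\mapsto(H_r|_{q=\xi_r})$ from $\E_n[\epsilon]G$ to families is $\E_n$-linear. It sends $G$ to $Z$ and kills multiples of $\epsilon$. Suppose that $A_1Z,\dots,A_NZ$ are linearly independent, with $A_i\in\mathcal F_t$. Then the $\epsilon^kA_iG$ are independent: given a relation, cancel the lowest power of $\epsilon$ and specialize. Hence $(t+1)N=O(t^{\bar n+1})$, and $\dim\mathcal F_tZ=O(t^{\bar n})$. By \eqref{eq:NZ}, passing to $\hat N_L$ or $N_L$ changes the $y_{ia}$ at most by fixed signs.
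\end{proof}

\subsection{Links in closed three-manifolds}

Let $L\subset M$ be a framed, oriented link. Consider pairs $(\omega,\lambda)$, where $\omega\in H^1(M\setminus L;\h^*/Q)$, each $\lambda_i$ is generic, and $\omega$ takes the value $\lambda_i-\rho$ on the $i$-th meridian. The CGP invariant $N^r_{M,L}(\omega,\lambda)$ is a function on this set. We let $r$ run over the levels at which it is defined; for $\slt$ this excludes multiples of $4$. The algebra $\E_n^Q$ acts on families of such functions, keeping $\omega$ fixed.

We need two properties of the invariant \cite{CGP,DGP}.
\begin{itemize}
\item[(S1)] Suppose that $M$ is surgery on $L'\subset S^3$, and that $\omega$ is generic on each meridian $m_k'$ of $L'$. Then, up to a constant depending only on $r$ and $L'$,
\[
N^r_{M,L}(\omega,\lambda)=\sum_\mu\ \prod_k\md(\mu_k)\,N^r_{L\cup L'}(\lambda,\mu),
\]
where $\mu_k-\rho$ runs over the coset $\omega(m'_k)$ modulo $2rDQ$. This range is a disjoint union of index sets of Kirby colors, each of which gives the same sum.
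\item[(S2)] Adding a zero-framed positive meridian of the first component, colored by $V_\eta$, multiplies the invariant by the open Hopf link scalar. When $\lambda_1$ and $\eta$ vary in fixed generic cosets of $Q$, this scalar is a nonzero constant times $\xi^{2(\lambda_1,\eta)}/\delta(\lambda_1)$.
\end{itemize}

\begin{theorem}\label{thm:CGP}
The family $(N^r_{M,L})_r$ generates a $q$-holonomic $\E_n^Q$-module.
\end{theorem}
\begin{proof}
Choose any surgery link $L'$. Add a meridian $O$ as in (S2), and slide it once over each component of $L'$. This gives a link $\tilde L=L\cup O\cup L'$ in $S^3$ that is independent of $r$ and $\omega$. The slides add $\pm(\eta-\rho)$ to the value of the class on each $m'_k$. So for each $\omega$ we can fix a coset for $\eta$ such that (S1) applies. By \eqref{eq:NZ},
\begin{equation}\label{eq:surgery}
N^r_{M,L}(\omega,\lambda)=c(r,\omega)\sum_\mu\Xi^r,\qquad
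\Xi^r=\xi^{-2(\lambda_1,\eta)}\,\delta(\lambda_1)\prod_k\delta(\mu_k)\;Z^r_{\tilde L}(\lambda,\eta,\mu).
\end{equation}
The factors $\delta$ belong to the $q$-Weyl algebra, and the Gaussian factor twists the action by a monomial automorphism. By Theorem~\ref{thm:ADO}, the family $\Xi$ generates a $q$-holonomic module $\mathcal N$ for the root lattice algebra in all the variables $(\lambda,\eta,\mu)$.

By \eqref{eq:integral}, shifting one color by $\nu\in2rDQ$ multiplies $Z^r_{\tilde L}$ by $\xi^{2(\nu,\theta)}$, where $\theta$ represents the value of the cohomology class on the framed longitude of that component. This value is $0$ for a surgery component and $\lambda_1-\rho$ for $O$. Hence, on the chosen cosets, $\Xi^r$ is $2rDQ$-periodic in $\eta$ and in each $\mu_k$. The same then holds for every element of $\mathcal N$.

Sum over a period in $(\eta,\mu)$, divide by the number of values of $\eta$, and multiply by $c(r,\omega)$. This defines an $\E_n^Q$-linear map on $\mathcal N$ that kills $(y-1)\mathcal N$ for every shift $y$ of $\eta$ or $\mu$. By \eqref{eq:surgery} it sends $\Xi$ to $N_{M,L}$. Now apply (H1).
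\end{proof}

\section{Relation to the colored Jones function}

\subsection{A congruence between levels}

Let $B$ be the colored Burau matrix of the sub-braid formed by the first $j$ components, that is, the abelianized Fox Jacobian of its Artin automorphism. Delete the first row and column to get $B'$, and put $\mathsf D_j(t_1,\dots,t_j)=\det(1-B')$. The matrix $1-B$ is an Alexander matrix \cite[Ch.~3]{Bir}. So, up to units, $\mathsf D_1$ is the Alexander polynomial of the first component, and for $j\ge2$, $\mathsf D_j$ is $1-t_1$ times the Alexander polynomial of the sublink. The Torres formula \cite{Tor} gives, up to units,
\begin{equation}\label{eq:Torres}
\mathsf D_1(1)=1,\qquad \mathsf D_j|_{t_j=1}=\Big(1-\prod_{i<j}t_i^{C_{ij}}\Big)\mathsf D_{j-1}.
\end{equation}
At level $r$, let $t_\beta$ be the tuple of monomials $\xi^{-2r(\lambda_i,\beta)}$, $i\leq j$. They are invariant under all shifts.

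\begin{prop}\label{prop:cong}
For every level $r$ and prime $p$,
\[
G_{rp,j}|_{q=\xi_r}\equiv Z_j^r\prod_\beta\mathsf D_j(t_\beta)^{p-1}\pmod p,
\]
as a congruence of the Laurent polynomials in \eqref{eq:integral}.
\end{prop}
\begin{proof}
We first compute at $q=\xi$ in characteristic zero, where we may take $\lambda_1,\dots,\lambda_j$ generic. Put $u_\beta=F_\beta^r$. The PBW basis identifies $M_\lambda$ with $\C[u]\otimes V_\lambda$, which we grade by the total degree in $u$. Since the $u_\beta$ are central, an element of $U_\xi$ does not lower the degree. Its degree-preserving part is its action on $V_\lambda$.

The operator $E_\beta^r$ vanishes on $M_\lambda$ at $q=\xi$, and $[r]_\beta!$ has a simple zero there. So $\mathsf e_\beta=E_\beta^r/[r]_\beta!$ acts on $M_\lambda$. The commutator $[\mathsf e_\beta,u_\gamma]$ is the action of an element of $U_\xi$, because $[E_\beta^r,F_\gamma^r]$ vanishes at $\xi$. This element is central by the Jacobi identity, so it acts on $V_\lambda$ by a scalar. For $\gamma\neq\beta$ the scalar is zero by weight. For $\gamma=\beta$, the rank one formula for $E^rF^rm_\lambda$ gives
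\[
\xi_\beta^{r(r-1)/2}(\xi_\beta-\xi_\beta^{-1})^r\,\mathsf e_\beta u_\beta m_\lambda=(\tau-\tau^{-1})\,m_\lambda,\qquad \tau=\xi^{r(\lambda-\rho,\beta)}.
\]
Hence the term $k=r$ of the $\beta$-series in \eqref{eq:R} does not lower the degree on $M_\lambda\otimes M_{\lambda'}$. Its degree-preserving part is $(\tau-\tau^{-1})u'_\beta\,\partial/\partial u_\beta$, where primes refer to the second factor. At $q=\xi$, the series is the product of its truncation at $k<r$ with the exponential of its term $k=r$. Including $q^{H\otimes H}$ and using \eqref{eq:level}, we find that $R$ does not lower the degree. Its degree-preserving part is the $R$-matrix of $V_\lambda\otimes V_{\lambda'}$ tensored with the substitutions
\begin{equation}\label{eq:subst}
u_\beta\mapsto\tau'^{-1}u_\beta+(1-\tau^{-2})u'_\beta,\qquad u_\beta'\mapsto\tau^{-1}u'_\beta .
\end{equation}
In the same way $R^{-1}$ does not lower the degree, so its degree-preserving part is the inverse of this.

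A factor $S_\lambda$ carries no variables and has $\tau=\pm1$. At a crossing involving it, the term $k=r$ vanishes or raises the degree, so only the rescalings in \eqref{eq:subst} remain.

Now multiply the variable $u_\beta$ of each strand by the product of the $\tau$'s of the strands to its left. Crossings involving an $S_\lambda$ then act trivially on the variables. For two Verma strands, \eqref{eq:subst} followed by the flip becomes
\[
u_1\mapsto(1-t)u_1+t'u_2,\qquad u_2\mapsto u_1,\qquad t=\tau^{-2},\quad t'=\tau'^{-2}.
\]
This is the colored Burau matrix of the crossing.

The trace of a product of operators that do not lower the degree depends only on their degree-preserving parts. The projection $\Pi_{rp}$ keeps the monomials in $u$ with all exponents below $p$. Therefore
\[
G_{rp,j}|_{q=\xi}=Z_j^r\prod_\beta\mathsf T(t_\beta),
\]
where $\mathsf T\in\Z[t_1^{\pm1},\dots,t_j^{\pm1}]$ is the compressed trace of the Burau substitutions, with the first strand in degree zero. In characteristic $p$, linear substitutions preserve the ideal generated by the $p$-th powers of the variables. So modulo $p$, $\mathsf T$ is the trace of $B'$ on a polynomial ring modulo this ideal. Triangularizing $B'$, with eigenvalues $b$, gives
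\[
\prod_b(1+b+\dots+b^{p-1})=\prod_b(1-b)^{p-1}=\mathsf D_j^{p-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $A\in\E_n$, and assume one of the following.
\begin{itemize}
\item[(i)] $\mathsf D_j\neq0$, and $AZ_j^r=0$ for almost all $r$.
\item[(ii)] $\mathsf D_j|_{t_j=1}\neq0$, and for almost all $r$ the function $AZ_j^r$ vanishes whenever $\lambda_j\in P$ is sufficiently dominant.
\end{itemize}
Then $AZ_j^r=0$ at every level where $A$ is defined.
\end{lemma}
\begin{proof}
Fix such a level $r$, and fix $\lambda_{j+1},\dots,\lambda_n\in P$. We may assume that $A$ has coefficients in $\C[v^{\pm1}]$. Write $AG_{\ell,j}=\Gamma_jf_\ell(v,x)$, and suppose that $f=f_r(\xi_r^{1/D},x)$ is nonzero.

Let $\mathcal R\subset\C$ be the ring generated by the complex coefficients of $A$, the specialization of $\mathbb A$ at $\xi_r$, and the inverse of one nonzero coefficient of $f$. It is finitely generated, so it maps to $\overline{\mathbb F}_p$ for almost all primes $p$. Take a large $p\equiv1\pmod{2rD}$. Extend the map to $\mathcal R[e^{2\pi i/p}]$, and then to the localization at its kernel. The number $rp$ is a level, and $\xi_{rp}^{1/D}/\xi_r^{1/D}$ is a $p$-th root of unity, which maps to $1$. By Proposition~\ref{prop:cong},
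\begin{equation}\label{eq:modp}
f_{rp}(\xi_{rp}^{1/D},x)=f\prod_\beta\mathsf D_j(t_\beta)^{p-1}\qquad\text{in }\overline{\mathbb F}_p[x^{\pm1}].
\end{equation}
In case (i), the left side is zero and the right side is not, a contradiction.

In case (ii), the polynomial $f_{rp}(\xi_{rp}^{1/D},x)$ vanishes in characteristic zero whenever all $x_{ja}$ are $p$-th roots of unity, since such points come from arbitrarily dominant $\lambda_j\in P$. So it is zero modulo the $x_{ja}^p-1$. Thus both sides of \eqref{eq:modp} vanish in
\[
\overline{\mathbb F}_p(x_1,\dots,x_{j-1})[x_j]\big/(x_{ja}^p-1)_a .
\]
This ring is local, with residue map $x_{ja}\mapsto1$. For large $p$, the hypothesis makes each $\mathsf D_j(t_\beta)$ a unit in it. So $f$ vanishes in this ring. That is impossible once $p$ exceeds the differences of the exponents of $f$.
\end{proof}

\subsection{Algebraically connected links}

\begin{lemma}\label{lem:Weyl}
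For strictly dominant $\lambda_1\in P$ we have $Z_1^r=\delta(\rho)J_L|_{q=\xi}$. For $j\geq2$ and $\lambda_j\in P$,
\begin{equation}\label{eq:Weyl}
\sum_{w\in W}(-1)^wZ_j^r(\dots,w\lambda_j,\dots)=\Theta_j\,Z^r_{j-1},\qquad
\Theta_j=\prod_\beta\Big(1-\xi^{-2r(\beta,\,\sum_{i<j}C_{ij}\lambda_i)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
There is a map $V_{\lambda_1}\to S_{\lambda_1}$ preserving highest weight vectors. By naturality, the open tangle acts on the two highest weight vectors by the same scalar. This gives the first claim.

Both sides of \eqref{eq:Weyl} are anti-invariant, so we may take $\lambda_j$ strictly dominant. The color of a closed component enters through a trace, which is additive in exact sequences. Simple modules are determined by their highest weights, so the color enters only through its character. By the Weyl character formula,
\[
\sum_w(-1)^w\operatorname{ch}V_{w\lambda_j}=\operatorname{ch}S_{\lambda_j}\prod_\beta(1-e^{-r\beta}).
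\]
For $\nu\in Q$, multiplication by $e^{-r\nu}$ shifts the grading of $S_{\lambda_j}$ and leaves the action of $E_i,F_i,K_i$ unchanged. It therefore changes only the factors $q^{H\otimes H}$. By \eqref{eq:level}, self-crossings contribute $1$, and the crossings with component $i\ne j$ contribute $\xi^{-2rC_{ij}(\nu,\lambda_i)}$. This equals $1$ for $i>j$, which gives $\Theta_j$.
\end{proof}

\begin{theorem}\label{thm:Jones}
Let $\g$ be any simple Lie algebra.
\begin{itemize}
\item[(a)] If the Alexander polynomial of $L$ is nonzero, each $A\in\I[\hat N_L]$ annihilates $\hat N_L^r$ at every level where $A$ is defined.
\item[(b)] If $L$ is algebraically connected, then $\Ann(J_L)=\bigcap_{w\in W^n}\I[\hat N_L\circ w]$. For a knot, $\Ann(J_L)=\I[\hat N_L]$.
\end{itemize}
\end{theorem}
\begin{proof}
We may replace $\hat N_L$ by $Z_n$. Part (a) is Lemma~\ref{lem:transfer}(i) with $j=n$.

For (b), order the components so that each $j\geq2$ has $C_{ij}\neq0$ for some $i<j$. Then $\Theta_j\neq0$, and $\mathsf D_j|_{t_j=1}\neq0$ by \eqref{eq:Torres}. Note that $\Theta_j$ commutes with the action of $\E_n$.

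Suppose that $A$ kills the family $Z_n\circ w$ for all $w\in W^n$. By \eqref{eq:Weyl} and descending induction, it kills all $Z_j\circ w$, and in particular $Z_1$. So for sufficiently dominant $\lambda$, the rational function $(AJ_L)(\lambda)$ of $v$ has infinitely many zeros. By Lemma~\ref{lem:poly}, $AJ_L=0$. For a knot this argument uses only $w=1$.

Conversely, let $AJ_L=0$. Lemmas~\ref{lem:Weyl} and \ref{lem:transfer}(ii) give $AZ_1=0$. Suppose that $AZ_{j-1}=0$. Then $A$ kills the left side of \eqref{eq:Weyl}, as a function with $\lambda_j\in P$. Translations of $\lambda_j$ by $\nu\in2rDP$ commute with $A$. By \eqref{eq:integral}, they multiply the $w$-th term by
\[
\xi^{2(w\nu,\,\sum_{i<j}C_{ij}\lambda_i)}.
\]
For a dense set of $(\lambda_1,\dots,\lambda_{j-1})$, these characters of $\nu$ are distinct for distinct $w$. So $A$ kills each term separately. Thus $AZ_j^r$ vanishes for $\lambda_j\in P$, and Lemma~\ref{lem:transfer}(ii) gives $AZ_j=0$. By induction, $\Ann(J_L)\subseteq\I[Z_n]$. Since $\Ann(J_L)$ is stable under $W^n$, it lies in every $\I[Z_n\circ w]$.
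\end{proof}

\section{A link with different recursions}\label{sec:counter}

From now on $\g=\slt$, and $L$ is the closure of $\sigma_1^{-4}\sigma_2^2\sigma_1^4\sigma_2^{-2}$. Its linking matrix is zero. We identify weights with numbers, so that $\dim S_a=a$ and $\delta(a)=\{a\}$. The strands have colors $a,b,c$. Put
\[
s=a+b,\qquad d=a-b,\qquad z_t=q^t+q^{-t},\qquad \varpi(z)=(z-z_s)(z-z_d).
\]
For $n\in\Z$, define an operator $\nabla_n$ on polynomials in $z$ by
\[
(\nabla_ng)(z_t)=\frac{q^{nt}g(z_{t+1})-q^{-nt}g(z_{t-1})}{\{t\}}.
\]

\subsection{Expansion in the third color}

We treat two cases together.
\begin{itemize}
\item[(J)] $q$ is generic, $a,b$ are positive integers, and $\mathsf V_t=S_t$.
\item[(N)] $q=\xi_r$, $a,b\in\C$ are in general position, and $\mathsf V_t=V_t$.
\end{itemize}
We have $\mathsf V_a\otimes\mathsf V_b=\bigoplus_{t\in\Sigma}\mathsf V_t$, where $\Sigma=\{s-1,s-3,\dots\}$ has $\min(a,b)$ elements in case (J) and $r$ elements in case (N). Endomorphisms are functions on $\Sigma$, which we write as polynomials $g(z_t)$. The double braiding is $q^{(t^2-a^2-b^2+1)/2}$. Put
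\[
\mu_n(g)=\sum_{t\in\Sigma}\{t\}\,q^{nt^2/2}g(z_t).
\]
As in \eqref{eq:G}, we close strands with $K$. In case (J), closing the second strand of $g$ gives $\mu_0(g)/\{a\}$. In case (N), the modified dimensions give the same result up to a nonzero factor of period one in $a$ and in $b$. We write $\doteq$ for equality up to such a factor.

For a module $S$ on the third strand, let $\Phi[S](g)$ be the closure of the third strand of $\sigma_2^2(g\otimes1)\sigma_2^{-2}$. Put $\Lambda=\Phi[S_2]$. In case (J), the next lemma is the familiar link between $6j$-symbols and $q$-Racah polynomials \cite{KR}.

\begin{lemma}\label{lem:Lambda}
In both cases, $\Lambda=z_1+\nabla_0\,\varpi\,\nabla_0$.
\end{lemma}
\begin{proof}
The multiplicity space of $\mathsf V_u$ in $\mathsf V_a\otimes\mathsf V_b\otimes S_2$ has a basis indexed by those $t=u\pm1$ that lie in $\Sigma$. Suppose that both do. Rescale $\sigma_1^2$ and $\sigma_2^2$ to matrices $U=\operatorname{diag}(q^u,q^{-u})$ and $U'$, where $U'$ has eigenvalues $q^{\pm b}$. The full twist $\sigma_1^2\sigma_2^2(\sigma_2^{-1}\sigma_1^2\sigma_2)$ is the scalar $q^{(u^2-a^2-b^2-2)/2}$, and its last factor has eigenvalues $q^{-1\pm a}$. Hence $\tr UU'=z_a$. The two traces determine the diagonal of $U'$, and give $1-U'_{11}U'_{22}=\varpi(z_u)/\{u\}^2$. So the diagonal entry of $U'gU'^{-1}$ at $t$ is
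\[
g(z_t)+\frac{\varpi(z_u)}{\{u\}^2}\big(g(z_{2u-t})-g(z_t)\big).
\]
If only one of $u\pm1$ lies in $\Sigma$, then $\varpi(z_u)=0$ and the entry is $g(z_t)$. Closing the third strand sums these entries over $u=t\pm1$ with weights $\{u\}/\{t\}$.
\end{proof}

Thus $\Lambda$ is tridiagonal on $\Sigma$, and self-adjoint for the form $\mu_0(gh)$. It is the Askey--Wilson operator with base $q^2$ and parameters $q^{1\pm s},q^{1\pm d}$. By \cite[\S14.1]{KLS}, it has eigenpolynomials $p_k$ of degree $k$, with eigenvalue $z_{2k+1}$ and $p_k(z_{s+1})=1$, which satisfy
\begin{gather}
zp_k=\alpha(k)p_{k+1}+\gamma(k)p_k+\alpha(-1-k)p_{k-1},\label{eq:three}\\
\alpha(k)=\frac{\{k+1\}\{a+k+1\}\{b+k+1\}}{z_{k+1}\{2k+1\}},\qquad \gamma(k)=\frac{2z_az_b}{z_kz_{k+1}}.\notag
\end{gather}
Replacing $(a,b)$ by $(-a,-b)$ does not change $\Lambda$, and gives the rescaled polynomials
\begin{equation}\label{eq:pprime}
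p_k'=p_k\prod_{j=1}^k\frac{\{a+j\}\{b+j\}}{\{a-j\}\{b-j\}},\qquad p'_k(z_{s-1})=1.
\end{equation}
By comparing leading coefficients, $p_k\otimes p'_k$ is invariant under $b\mapsto-b$. Put $f(k)=\mu_2(p_k)\,\mu_{-2}(p_k')$.

\begin{prop}\label{prop:Fourier}
In cases (J) and (N) respectively,
\begin{align}
\{1\}\{a\}\{b\}\,J_L&=\sum_{0\leq k<\min(a,b)}f(k)\,\big(q^{(2k+1)c}-q^{-(2k+1)c}\big),\label{eq:FJ}\\
\{a\}\{b\}\,Z^r&\doteq\sum_{k=0}^{r-1}f_r(k)\,\xi^{(2k+1)c},\qquad\text{where }f_r(k)=f(k)\text{ for }k<r/2.\label{eq:FN}
\end{align}
\end{prop}
\begin{proof}
Both $\{1\}J_L$ and, up to $\doteq$, $Z^r$ equal $\mu_0\big(q^{-t^2}\,\Phi[\mathsf V_c](q^{t^2})\big)$. Bend the two ends of the second strand to the same side. Then $\Phi[S]$ becomes composition with an $S$-colored circle around $\mathsf V_b\otimes\mathsf V_b^*$. On a summand $\mathsf V_m$, this circle acts by $\sum q^{m\nu}$, summed over the weights $\nu$ of $S$.

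In case (J) it follows that $\Phi[S_c]\,p_k=\frac{\{(2k+1)c\}}{\{2k+1\}}p_k$. The $p_k$ with $k<\min(a,b)$ form an orthogonal basis. From \eqref{eq:three}, \eqref{eq:pprime} and $\mu_0(1)=\{a\}\{b\}/\{1\}$ we get $\mu_0(p_kp'_k)=\{a\}\{b\}/\{2k+1\}$. This proves \eqref{eq:FJ}.

In case (N), first deform $V_b\otimes V_b^*$ to $V_{b+\varepsilon}\otimes V_b^*=\bigoplus_{k=0}^{r-1}V_{m_k}$, where $m_k=2k+1+\varepsilon$. On $V_m$, the circles colored by $S_2$ and $V_c$ act by $z_m$ and $\xi^{m(c-r)}\{rm\}/\{m\}$. We have $\prod_{j\neq k}(z_{m_k}-z_{m_j})=r\{rm_k\}/\{m_k\}$. Lagrange interpolation, followed by the limit $\varepsilon\to0$, gives
\[
\Phi[V_c]=-\frac1r\sum_{k=0}^{r-1}\xi^{(2k+1)c}\,\Omega_k,\qquad \Omega_k=\prod_{0\le j<r,\ j\neq k}(\Lambda-z_{2j+1}),\qquad(\Lambda-z_{2k+1})\Omega_k=0.
\]
Reversing the circle replaces $m$ by $2r-m$ and leads to the same formula.

The entries of $\Lambda$ next to the diagonal are nonzero, since $\varpi(z_{s-2j})=-\{j\}\{s-j\}\{a-j\}\{b-j\}$. So the eigenspaces of $\Lambda$ are lines. For $k<r/2$ the polynomial $p_k$ is defined at $\xi$, and self-adjointness gives $\Omega_kg=c_k\,p'_k\,\mu_0(p_kg)$ for some scalar $c_k$.

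To find $c_k$, take the matrix entry in row $t=s-1$ and column $t=s+1-2r$. It equals $c_k\{s+1-2r\}$, because $p'_k(z_{s-1})=p_k(z_{s+1})=1$. It also equals the product of the entries of $\Lambda$ just above the diagonal, because $\Omega_k$ is monic of degree $r-1$ in $\Lambda$. Using $\prod_{j=0}^{r-1}\{t-j\}=\mathrm{const}\cdot\{rt\}$, we obtain
\[
c_k=\frac{\prod_{j=1}^{r-1}\varpi(z_{s-2j})}{\prod_{j=1}^{2r-1}\{s-j\}}=\mathrm{const}\cdot\frac{\{ra\}\{rb\}}{\{rs\}}\cdot\frac1{\{a\}\{b\}}.
\]
This is independent of $k$, and the middle factor has period one. This proves \eqref{eq:FN}.
\end{proof}

\subsection{A relation that holds in only one case}

The sums $\mu_n(\nabla_ng)$ telescope:
\begin{equation}\label{eq:tel}
\{t\}q^{nt^2/2}(\nabla_ng)(z_t)=q^{-n/2}\big(q^{n(t+1)^2/2}g(z_{t+1})-q^{n(t-1)^2/2}g(z_{t-1})\big).
\end{equation}
We record this in a form common to both cases. Let $\K=\C(q,q^s,q^d)$. Let $y_+=y_ay_b$ and $y_-=y_ay_b^{-1}$, which shift $s$ and $d$ by $2$. Let $\mathbb D$ be the algebra generated by $\K$ and $y_+^{\pm1},y_-^{\pm1}$.

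For $n=\pm2$, let $\mathcal H_n$ be the $\K$-vector space with basis $e_0,e_+,e_-$, and set
\[
y_+e_0=e_0+\{s+1\}q^{n(s+1/2)}e_+,\qquad y_+e_+=q^{2n(s+1)}e_+,\qquad y_+e_-=e_-.
\]
Let $\iota$ be the involution $s\leftrightarrow d$, $e_+\leftrightarrow e_-$, $e_0\mapsto-e_0$, and let $y_-=\iota y_+\iota$. This makes $\mathcal H_n$ a $\mathbb D$-module. Since $\nabla_{\pm2}$ raises degrees by exactly one, there is a unique $\K$-linear map $\tilde\mu_n:\K[z]\to\mathcal H_n$ with
\[
\tilde\mu_n(1)=e_0,\qquad\tilde\mu_n(\nabla_ng)=q^{-n/2}\big(g(z_s)e_+-g(z_d)e_-\big).
\]
We \emph{evaluate} elements of $\mathcal H_n$, away from the poles of their coefficients, by $e_0\mapsto\mu_n(1)$ and
\[
\text{(J)}\quad e_+\mapsto q^{ns^2/2},\ \ e_-\mapsto q^{nd^2/2};\qquad\qquad
\text{(N)}\quad e_+\mapsto(1-\xi^{-2nrs})\,\xi^{ns^2/2},\ \ e_-\mapsto0.
\]
Both evaluations commute with $y_\pm$. By \eqref{eq:tel}, both send $\tilde\mu_n$ to $\mu_n$.

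Let $\mathcal T=\mathcal H_2\otimes_\K\mathcal H_{-2}$, with basis $e_{ij}=e_i\otimes e_j$ and the diagonal action of $y_\pm$. The element
\begin{equation}\label{eq:kappa}
\kappa=e_{++}-e_{--}\quad\text{evaluates to}\quad
\begin{cases}0&\text{in case (J),}\\ (1-\xi^{-4rs})(1-\xi^{4rs})\neq0&\text{in case (N).}\end{cases}
\end{equation}
Define $F^\pm:\Z\to\mathcal T$ by
\[
F^+(k)=\begin{cases}\tilde\mu_2(p_k)\otimes\tilde\mu_{-2}(p'_k)&k\geq0,\\0&k<0,\end{cases}\qquad F^-(k)=F^+(-1-k).
\]
Both are invariant under $\iota$. On sequences, let $X$ be multiplication by $q^{2k}$, let $Y$ be the shift $k\mapsto k+1$, and let $\mathbb D$ act on the values. Let $\mathbf 1_0$ be the indicator function of $k=0$.

\begin{prop}\label{prop:operator}
There is $A_0\in\mathbb D[X,Y^{\pm1}]$ with $A_0F^+=\mathbf 1_0\,\kappa$ and $A_0F^-\in\C(q)\,\mathbf 1_0\,\kappa$.
\end{prop}

The proof is in Appendix~\ref{app}.

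\subsection{The recursion ideals differ}

\begin{theorem}\label{thm:counter}
There is an operator $A$, a Laurent polynomial in $q,q^a,q^b,q^c,y_a,y_b,y_c$, such that $AJ_L=0$ and $A\hat N^r_L\neq0$ for almost all $r$.
\end{theorem}
\begin{proof}
Identify a sequence $F$ with the formal sum $\sum_kF(k)q^{(2k+1)c}$. Then $X=q^{-1}y_c$ and $Y=q^{-2c}$. Multiply $A_0$ on the left by a nonzero element of $\K$ to clear denominators. This gives a Laurent polynomial operator $A_1$.

By \eqref{eq:FJ}, the coefficient of $q^{(2k+1)c}$ in $\{1\}\{a\}\{b\}J_L$ is the evaluation of $F^+(k)-F^-(k)$ if $|2k+1|<2\min(a,b)$, and is zero otherwise. By \eqref{eq:kappa}, $A_1(F^+-F^-)$ evaluates to zero in case (J). The operator $A_1$ involves only bounded shifts. So there is a constant $C$ such that, for $a,b>C$, the coefficient of $q^{(2k+1)c}$ in $A_1\{a\}\{b\}J_L$ vanishes unless $|2k+1|$ is within $C$ of $2\min(a,b)$. These remaining coefficients are removed by taking
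\[
A=\prod_{|j|\leq C}\ \prod_\pm\,(y_c-q^{\pm2a+j})(y_c-q^{\pm2b+j})\cdot A_1\,\{a\}\{b\}.
\]
Thus $AJ_L$ vanishes for $a,b>C$, and $AJ_L=0$ by Lemma~\ref{lem:poly}.

For large $r$, the coefficient of $\xi^c$ in $AZ^r$ involves only terms of \eqref{eq:FN} with $k<r/2$. Up to $\doteq$, it is therefore the evaluation of $g\kappa$ in case (N), where $g$ is a fixed nonzero Laurent polynomial in $q,q^a,q^b$. By \eqref{eq:kappa} it is nonzero for almost all $r$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:operator}}\label{app}

We first reach $e_{++}$ from $F^+(0)=e_{00}$ by shifting $s$. We then realize it as the error term, at $k=0$, of a recursion that holds for all large $|k|$.

\begin{lemma}\label{lem:socle}
There is $\mathsf P\in\K[y_+]$ with $\mathsf Pe_{00}=e_{++}$.
\end{lemma}
\begin{proof}
Let $\mathcal U_n\subset\mathcal H_n$ be spanned by $e_0,e_+$. Its only $y_+$-stable line is $\K e_+$. Indeed, any other is spanned by some $e_0-ge_+$ with
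\[
q^{2n(s+1)}y_+(g)-g=\{s+1\}q^{n(s+1/2)}.
\]
Regard $g$ as a rational function of $q^s$. The extreme poles on an orbit of the shift cannot cancel, so $g$ is a Laurent polynomial. Then the top and bottom degrees differ by at least $4$ on the left and by $2$ on the right, a contradiction.

The composition factors of $\mathcal U_2\otimes\mathcal U_{-2}$ are lines. So its submodule $\K[y_+]e_{00}$ contains a stable line, spanned by some $\sum c_{ij}e_{ij}$. Projecting to $\mathcal U_2\otimes(\mathcal U_{-2}/\K e_+)\cong\mathcal U_2$ gives $c_{00}=0$. If $c_{+0}$ and $c_{0+}$ were both nonzero, the lines $\K e_+$ in $\mathcal U_2$ and $\mathcal U_{-2}$ would be isomorphic. They are not, since $y_+(g)/g$ always has degree zero in $q^s$. So the line lies in $e_+\otimes\mathcal U_{-2}$ or in $\mathcal U_2\otimes e_+$, and must be $\K e_{++}$.
\end{proof}

Let $\psi(k)=\tilde\mu_2(p_k)$ and $\psi'(k)=\tilde\mu_{-2}(p'_k)$ for $k\geq0$. Extend both to $\Z$ so that they are invariant under the reflection $k\mapsto-1-k$. Then $\psi\otimes\psi'=F^++F^-$.

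The substitution $q\mapsto q^{-1}$, with $q^s,q^d$ fixed, sends $p_k$ to $p'_k$ and $\nabla_2$ to $-\nabla_{-2}$. Together with $e_\pm\mapsto-e_\pm$, it carries $(\mathcal H_2,\psi,y_+,X)$ to $(\mathcal H_{-2},\psi',y_+^{-1},X^{-1})$. So each statement below about $\psi$ has a counterpart for $\psi'$.

Put $\theta_k=q^k/\{k\}$, and define operators with coefficients in $\K(X)$ by
\begin{gather*}
\mathsf Z=\alpha(k)Y+\gamma(k)+\alpha(-1-k)Y^{-1},\qquad
\mathsf B=\theta_{k+1}\alpha(k)Y+\tfrac12\gamma(k)+\theta_{-k}\alpha(-1-k)Y^{-1},\\
\mathsf L=\mathsf B\mathsf Z-1=\sum_{i=-2}^2l_i(k)Y^i.
\end{gather*}
They commute with the reflection, and their coefficients have no poles at integers $k$. The only integer zero of $l_2(k)=\theta_{k+1}\alpha(k)\alpha(k+1)$ is a simple zero at $k=-2$. The only integer zero of $l_{-2}(k)=l_2(-1-k)$ is a simple zero at $k=1$.

\begin{lemma}\label{lem:rec}
Let $\psi^+$ equal $\psi$ for $k\geq0$ and zero for $k<0$. Then $\mathsf L\psi^+$ is supported on $\{-1,0\}$, and its two values form a basis of $\K e_+\oplus\K e_-$.
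\end{lemma}
\begin{proof}
For $k\geq1$, let $g_k=\varpi\nabla_0p_k/(\{k\}\{k+1\})$. It vanishes at $z_s$ and $z_d$, and $\nabla_0g_k=p_k$ by Lemma~\ref{lem:Lambda}. We claim that
\begin{equation}\label{eq:structure}
\nabla_1g_k=\theta_{k+1}\alpha(k)p_{k+1}+\tfrac12\gamma(k)p_k+\theta_{-k}\alpha(-1-k)p_{k-1}.
\end{equation}
We have $\nabla_0z^j=\{j\}z^{j-1}+\cdots$ and $\nabla_{\pm1}z^j=\pm q^{\pm j}z^j+\cdots$, where the omitted terms are lower in degree by at least two. By \eqref{eq:three}, $p_k$ is proportional to $z^k-\varsigma_kz^{k-1}+\cdots$, with $\varsigma_k=\sum_{0\le j<k}\gamma(j)=z_az_b\{k\}/(\{1\}z_k)$. So the first two coefficients of $\nabla_1g_k$ in the basis $(p_j)$ are $\theta_{k+1}\alpha(k)$ and $\theta_{k+1}\varsigma_{k+1}-\theta_k\varsigma_k=\gamma(k)/2$.

For the other coefficients it suffices to work in case (J) with $a,b$ large. Summing by parts twice gives
\[
\mu_0(h\,\nabla_1g_k)=\mu_0(\tilde h\,p_k)\qquad\text{whenever}\qquad\nabla_0\tilde h=q^{-1}\nabla_{-1}h .
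\]
For $h=z^{j-1}$ we have $\tilde h=\theta_{-j}z^j+\cdots$. So $\nabla_1g_k$ is orthogonal to $z^{j-1}$ for $j<k$, and it pairs with $z^{k-1}$ as $\theta_{-k}zp_k$ does. With \eqref{eq:three}, this proves \eqref{eq:structure}.

Since $\alpha(-1)=0$, the sequence $\mathsf Z\psi^+$ equals $\tilde\mu_2(zp_k)$ for $k\geq0$ and vanishes for $k<0$. Also $\nabla_2=z\nabla_1-\nabla_0$. So for $k\geq1$ we get $(\mathsf L\psi^+)(k)=\tilde\mu_2(\nabla_2g_k)=0$, and for $k\le-2$ the value is clearly zero. At $k=-1$ we get a nonzero multiple of
\[
\tilde\mu_2(z)=\tilde\mu_2(\nabla_21)=q^{-1}(e_+-e_-).
\]
At $k=0$ we get a multiple of this vector plus
\[
\tilde\mu_2(\theta_1z^2-1)=\tilde\mu_2(\nabla_2z)/\{1\}=q^{-1}(z_se_+-z_de_-)/\{1\}.\qedhere
\]
\end{proof}

A \emph{germ} is a sequence on $\Z$ modulo finitely supported sequences. Germs form a module over $\K(X)[Y^{\pm1}]$. Let $\mathcal V$ and $\mathcal V'$ be the modules generated by the germs of $\psi$ and $\psi'$, and let $\mathcal S=\mathcal V\otimes_{\K(X)}\mathcal V'$. Each element of $\mathcal S$ defines a $\mathcal T$-valued germ.

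\begin{lemma}\label{lem:irr}
The module $\mathcal V$ is simple, has dimension $4$ over $\K(X)$, and satisfies $y_+\mathcal V=\mathcal V$. The module $\mathcal S$ is semisimple.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rec} and reflection, $\mathsf L$ kills the germ of $\psi$. This germ is nonzero, since otherwise running the recursion backwards would give $\psi(0)=0$. At $X=\infty$ we have $\mathsf B=q^{s+1}Y$ and $\mathsf Z=q^{s+1}Y+q^{-s-1}Y^{-1}$, so $\mathsf L=q^{2s+2}Y^2$ there. Moreover $l_{-2}$ has a simple zero at $X=\infty$. Thus $\mathsf LY^2$ is an Eisenstein polynomial in $Y$. The shift preserves the valuation at $X=\infty$, so the usual proof shows that $\mathsf L$ is irreducible, even over $\overline\K(X)$. Hence $\mathcal V$ is simple of dimension $4$.

Difference modules over $\overline\K(X)$ form a neutral Tannakian category \cite[\S1.4]{vdPS}. In characteristic zero, a tensor product of finite-dimensional semisimple representations of a group is semisimple \cite{Che}. So $\mathcal S$ is semisimple over $\overline\K(X)$. Averaging projectors over a finite Galois extension of $\K$ shows that it is semisimple over $\K(X)$.

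Let $y_+$ act on the coefficients of polynomials. Both $p_{k+1}-p_k$ and $y_+(p'_{k+1}-p'_k)$ have degree $k+1$ and vanish at $z_{s+1}$. In case (J) with $a,b$ large, both are $\mu_0$-orthogonal to the polynomials of degree below $k$, since $y_+$ only adds the point $s+1$ to $\Sigma$. So they are proportional. Using \eqref{eq:pprime} and comparing leading coefficients,
\begin{equation}\label{eq:contig}
\{a+1\}\{b+1\}(p_{k+1}-p_k)=\{a+k+2\}\{b+k+2\}\,y_+p_{k+1}-\{a-k\}\{b-k\}\,y_+p_k .
\end{equation}
Checking on $g=1$ and on the image of $\nabla_2$, one finds
\[
y_+\tilde\mu_2(y_+^{-1}g)=\tilde\mu_2(g)+g(z_{s+1})\{s+1\}q^{2s+1}e_+ .
\]
Take $g$ to be the polynomial \eqref{eq:contig}, which vanishes at $z_{s+1}$. It follows that \eqref{eq:contig} holds with $\psi(k)$ in place of $p_k$, for $k\ge0$. It also holds for $k\leq-2$, because $k\mapsto-2-k$ negates both sides. Hence the simple modules $\mathcal V$ and $y_+\mathcal V$ share the nonzero element $(Y-1)\psi$, and they coincide.
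\end{proof}

We now compare, at $k=0$, the lattices transported from $k=+\infty$ and from $k=-\infty$. This is the method used by van Hoeij to study finite singularities of recurrences \cite{vH}. Let $\mathcal O\subset\K(X)$ be the local ring at $k=0$, with uniformizer $\varepsilon=X-1$. Put $\psi_j=Y^j\psi\in\mathcal V$, so that
\begin{equation}\label{eq:rel}
\sum_il_i(k+j)\,\psi_{j+i}=0\qquad(j\in\Z).
\end{equation}
Let $\mathcal L_+$ and $\mathcal L_-$ be the $\mathcal O$-spans of the $\psi_j$ with $j\geq0$ and with $j<0$, respectively. For $j\geq2$ and for $j\leq-3$, the extreme coefficients of \eqref{eq:rel} are units. So any four consecutive generators of $\mathcal L_\pm$ form a basis. By Lemma~\ref{lem:rec} and reflection, the maps
\[
\phi_\pm:\mathcal L_\pm\to\mathcal H_2,\qquad\sum_jc_j(k)\psi_j\mapsto\sum_jc_j(0)\psi(j)
\]
are well defined. Tensoring with the counterparts for $\psi'$ gives lattices $\mathcal M_\pm\subset\mathcal S$ and maps $\phi_\pm:\mathcal M_\pm\to\mathcal T$.

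A change of basis over $\K(X)$ is regular and invertible at almost all integers $k$. This gives an intrinsic description.
\begin{itemize}
\item[($*$)] For any basis $(\sigma_i)$ of $\mathcal S$ and all large $N$, the $Y^{\pm N}\sigma_i$ form an $\mathcal O$-basis of $\mathcal M_\pm$, and $\phi_\pm(Y^{\pm N}\sigma_i)=\sigma_i(\pm N)$.
\end{itemize}
By ($*$) and Lemma~\ref{lem:irr}, $y_+$ preserves $\mathcal M_+$ and commutes with $\phi_+$. Also, any direct sum decomposition of the module $\mathcal S$ induces one of $\mathcal M_+$ and of $\mathcal M_-$.

Let $\mathcal T^\circ\subset\mathcal T$ be spanned by $e_{++},e_{+-},e_{-+},e_{--}$.

\begin{lemma}\label{lem:lattice}
We have $\phi_+^{-1}(\mathcal T^\circ)=(\mathcal M_+\cap\mathcal M_-)+\varepsilon\mathcal M_+$ and $\phi_-(\mathcal M_+\cap\mathcal M_-)\subseteq\mathcal T^\circ$.
\end{lemma}
\begin{proof}
For $-2\leq j\leq1$, let $\chi_j$ be the sum of the terms of \eqref{eq:rel} with $j+i\geq0$. It is also minus the sum of the other terms, so it lies in $\mathcal L_+\cap\mathcal L_-$. From the zeros of $l_{\pm2}$ we see that, up to units, $\chi_{-2}=\varepsilon\psi_0$ and $\chi_1=\varepsilon\psi_{-1}$. By triangularity,
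\[
\mathcal L_+\text{ has the basis }\ \psi_0,\ \chi_{-1},\ \chi_0,\ \chi_1,\qquad
\mathcal L_-\text{ has the basis }\ \varepsilon\psi_0,\ \chi_{-1},\ \chi_0,\ \varepsilon^{-1}\chi_1 .
\]
Give the basis of $\mathcal L_+$ the weights $1,0,0,-1$. We have $\phi_+(\psi_0)=e_0$ and $\phi_+(\chi_j)=(\mathsf L\psi^+)(j)$. By Lemma~\ref{lem:rec}, the vectors of weight $0$ map to a basis of $\K e_+\oplus\K e_-$, and the vector of weight $-1$ maps to zero.

Now take the product basis of $\mathcal M_+$. Modulo $\varepsilon\mathcal M_+$, the intersection $\mathcal M_+\cap\mathcal M_-$ is spanned by the eleven products of total weight at most $0$. These map into $\mathcal T^\circ$. The five products of positive weight map to a basis of $\mathcal T/\mathcal T^\circ$. This proves the first claim. In particular $\phi_+(\mathcal M_+\cap\mathcal M_-)\subseteq\mathcal T^\circ$, and reflection gives the second claim.
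\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:operator}]
Let $\sigma=\mathsf P(\psi\otimes\psi')$, with $\mathsf P$ from Lemma~\ref{lem:socle}. Then $\sigma\in\mathcal M_+$ and $\phi_+(\sigma)=e_{++}$. By Lemma~\ref{lem:lattice}, there is $\sigma'\in\mathcal M_+\cap\mathcal M_-$ with $\sigma'\equiv\sigma$ modulo $\varepsilon\mathcal M_+$. The submodule $\mathcal S'$ generated by $\sigma$ is a direct summand of $\mathcal S$, by Lemma~\ref{lem:irr}. The projection onto it preserves $\mathcal M_\pm$ and fixes $\sigma$. So we may assume that $\sigma'\in\mathcal S'$.

The elements $Y^i\sigma$ with $0\leq i<\dim\mathcal S'$ form a basis of $\mathcal S'$. By ($*$), for large $N$ we can write
\[
\sigma'=\mathsf C_+\sigma=\mathsf C_-\sigma,\qquad\mathsf C_\pm=\sum_ic_i^\pm\,Y^{\pm N+i},\qquad c_i^\pm\in\mathcal O.
\]
The operator $(\mathsf C_+-\mathsf C_-)\mathsf P$ kills the germ of $F^++F^-$, and hence the germs of both $F^+$ and $F^-$. At $k=0$ its value on $F^+$ is $\phi_+(\sigma')=e_{++}$. Its value there on $F^-$ is $\tau=-\phi_-(\sigma')\in\mathcal T^\circ$. Multiply it on the left by a polynomial in $X$ that equals $1$ at $k=0$, clears denominators, and vanishes on the rest of the two finite supports. This gives $A_+\in\mathbb D[X,Y^{\pm1}]$ with
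\[
A_+F^+=\mathbf 1_0\,e_{++},\qquad A_+F^-=\mathbf 1_0\,\tau .
\]

The $\mathbb D$-module $\mathcal T^\circ$ is a direct sum of lines. So the surjection $\mathbb D(e_{++},\tau)\to\K e_{++}$ splits. The vector $e_{++}$ is fixed by $y_\pm$. After multiplying $A_+$ on the left by an element of $\mathbb D$, we may therefore assume that $\tau$ is also fixed by $y_\pm$. Since $y_+e_{\pm\mp}=q^{\pm4(s+1)}e_{\pm\mp}$, comparing degrees in $q^s$ shows that $\tau$ has no component along $e_{+-}$ or $e_{-+}$. Its other two coefficients are shift-invariant, so $\tau\in\C(q)e_{++}+\C(q)e_{--}$.

Finally put $A_0=A_+-\iota A_+\iota$. Since $F^\pm$ are $\iota$-invariant,
\[
A_0F^+=\mathbf 1_0\,\kappa,\qquad A_0F^-=\mathbf 1_0\,(\tau-\iota\tau)\in\C(q)\,\mathbf 1_0\,\kappa.\qedhere
\]
\end{proof}

\end{document}
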